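\documentclass[aps,prl,amsmath,amssymb,preprint,letterpaper]{revtex4}

\begin{document}
\title{Limits on Dynamical Casimir Squeezing in a Superconducting Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A mirror that changes quickly enough turns vacuum fluctuations into pairs of real photons\cite{Moore}. Wilson et al.\cite{Wilson} observed this dynamical Casimir effect (DCE) in an open transmission line ending in a flux-driven superconducting quantum interference device (SQUID). The pairs appeared as two-mode squeezing of a few percent. To our knowledge, it has not been determined how much squeezing such a mirror can produce without a resonator. Here we treat the standard linear model of the circuit without perturbation theory and optimize over the drive waveform. For the measurement made in the experiment, on two narrow sidebands near half the drive frequency, we prove that the best squeezing lies between 9 and 10 dB. If the detected modes can be chosen freely, this ceiling disappears. The largest squeezing parameter then obeys $e^{r}=(4/\pi+o(1))\ln K$, where $K$ is the ratio of the largest to the smallest SQUID inductance. A train of short pulses attains this law, and the law survives the junction capacitance as long as the circuit does not ring.

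The circuit was proposed by Johansson et al.\cite{J09,J10}, who solved it analytically for weak sinusoidal drives and numerically for stronger ones, and later computed the entanglement of its radiation\cite{J13}. Weak modulations of arbitrary shape were treated by Silva and Farina\cite{Silva} and by Doukas and Louko\cite{Doukas}, who also solved a single sudden change. Rego et al.\cite{Rego} studied how the emission can be enhanced by adjusting the circuit parameters. Schneider et al.\cite{Schneider} measured squeezing of $0.09\pm0.02$ dB below the vacuum level. Their entanglement fell at stronger drive, which they attributed to harmonics of the modulation. Sum rules have recently been found for classical reflection from time-varying loads\cite{Loads}. None of these works optimizes the squeezing over drives of arbitrary strength and shape.

We use the model of Refs.\cite{Wilson,J10}. A lossless line of impedance $Z_0$ ends in an inductance $L_J(t)>0$ shunted by a capacitance $C_J$, and the incoming field is in its vacuum state. We describe the drive by the rate $\gamma(t)=Z_0/L_J(t)$. It may be any measurable function between two positive constants $\gamma_{\min}$ and $\gamma_{\max}=K\gamma_{\min}$. Let $u(t)$ and $f(t)$ be the incoming and outgoing flux waves at the SQUID, and put $w=(u+f)/2$ and $h=(u-f)/2$. Current conservation gives
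\begin{equation}
\theta\ddot w+\dot w+\gamma w=\dot u,\qquad \theta=Z_0C_J.
\label{BC}
\end{equation}
As in Ref.\cite{Wilson}, we first neglect the capacitance. We restore it at the end.

For $\theta=0$, Eq.~(\ref{BC}) reads $\dot h=\gamma w=\gamma(u-h)$. It has constant coefficients in the time variable $\tau=\int^t\gamma\,dt$, and its solution is
\begin{equation}
h(\tau)=(Tu)(\tau)=\int_0^\infty e^{-s}u(\tau-s)\,ds,\qquad f=Su=u-2Tu.
\label{Sol}
\end{equation}
In this variable $S$ multiplies each Fourier component by a phase. It therefore preserves the form $\int u_1\,du_2$, which does not depend on the choice of time variable. Its inverse is $1-2T^*$, where $T^*$ has $\tau+s$ in place of $\tau-s$.

The quantum fields obey the same linear relation, $\phi_{\rm out}=S\phi_{\rm in}$. A quadrature is a filtered voltage, $X[f]=2(\hbar Z_0)^{-1/2}\int f\dot\phi\,dt$, where we take $f$ and $\dot f$ to be square integrable. Its vacuum variance is
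\begin{equation}
\|f\|^2=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,|\omega|\,|\hat f(\omega)|^2 .
\end{equation}
We write $\|f\|_2$ for the ordinary $L^2$ norm, and note that $|\int f\,du|\le\|f\|\,\|u\|$. Invariance of the form gives $X_{\rm out}[Su]=X_{\rm in}[u]$. The output quadrature with filter $f$ thus has $\|S^{-1}f\|^2/\|f\|^2$ times the vacuum variance. The infimum of this ratio over all filters is $e^{-2r}$, where
\begin{equation}
e^{r}=\sup_u\frac{\|Su\|}{\|u\|}.
\end{equation}
The same number limits entanglement: any two output modes have logarithmic negativity $E_N\le2r$\cite{Neg}.

We can now state the results. First, let the drive have period $2\pi/\omega_d$ and any shape. Let $\nu$ be the variance, relative to vacuum, of a two-mode quadrature\cite{Caves} of the sidebands $\omega_d/2\pm\epsilon$, in the limit of small detuning $\epsilon$. Its infimum $\nu_*$ over all such drives, with no restriction on $K$, satisfies
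\begin{equation}
\frac1{10}<\nu_*<\frac18 .
\label{R1}
\end{equation}
Second, every drive, periodic or not, obeys
\begin{equation}
e^{r}\le\min\Big\{\sqrt K,\ \frac4\pi\ln(12K)\Big\}.
\label{R2}
\end{equation}
Third, the constant $4/\pi$ is exact. The supremum over drives with a given $K$ is
\begin{equation}
e^{r_{\max}}=\frac4\pi\ln K+O(\ln\ln K),
\label{R3}
\end{equation}
and the largest two-mode entanglement is $E_N=2\ln\ln K+2\ln(4/\pi)+o(1)$.

We begin with the sideband measurement. Choose the unit and origin of time so that $\omega_d=2$ and the filter is $e^{i\epsilon t}\sin t$, with norms taken per unit time. By Eq.~(\ref{Sol}), the image of this filter under $S^{-1}$ is $e^{i\epsilon t}$ times a function that changes sign under $t\to t+\pi$. That function and its derivative converge uniformly as $\epsilon\to0$. Reversing the drive in time exchanges $S^{-1}$ and $S$, so we have to minimize
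\begin{equation}
\nu=\sum_{n=1,3,\dots}n|g_n|^2,\qquad g=Su={\rm Re}\sum_{n=1,3,\dots}g_ne^{int},\qquad u=\sin t .
\label{nu}
\end{equation}

The positivity of $\gamma$ constrains the shape of $g$. We have $d(e^\tau w)/dt=e^\tau\cos t$ and $w(t+\pi)=-w(t)$. Hence $w$ has exactly one zero, $t=-a$, in $(-\pi/2,\pi/2)$, and is positive on $(-a,\pi-a)$. On that interval $h$ increases from $-\sin a$ to $\sin a$, which shows that $0<a<\pi/2$. In terms of $x=t+a$,
\begin{equation}
g\ge-u\quad(0<x<\pi),\qquad g=u+2\sin a-2p\quad(-\pi<x<0),
\label{shape}
\end{equation}
where $p=h+\sin a$ is nonnegative and decreasing on $(-\pi,0)$.

Put $\eta=\pi/16$. For $0\le c\le4$, let $\rho_c(x)$ equal $c$ on $(-\eta,\eta)$, $-1$ on $(-7\eta,-3\eta)$ and zero elsewhere. The properties of $p$ give $\int_{x<0}\rho_c\,p\le0$. Equation~(\ref{shape}) then yields
\begin{equation}
\int\rho_c\,g\ge R_c(a)=2\sin2\eta\,\sin(a+5\eta)-2c(1-\cos\eta)\cos a-2(4-c)\eta\sin a .
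\end{equation}
For any step function $\rho$, the Cauchy--Schwarz inequality gives
\begin{equation}
\nu\ge\frac{(\int\rho g)^2}{\Sigma(\rho)},\qquad \Sigma(\rho)=\sum_{n=1,3,\dots}\frac1n\Big|\int\rho\,e^{inx}dx\Big|^2 .
\label{dual}
\end{equation}
Evaluating the sum\cite{Sums}, we find $\Sigma(\rho_3)<2.3114$ and $\Sigma(\rho_4)<3.7965$.

Three choices of $\rho$ cover all values of $a$. A sinusoid that is positive at both ends of an interval shorter than $\pi$ is smallest at one of the ends, so only the ends need checking. For $a\le0.45$ we use $\rho_3$, with $R_3(0)>0.521$ and $R_3(0.45)>0.4833$. For $0.45\le a\le0.9$ we use $\rho_4$, with $R_4(0.45)>0.6195$ and $R_4(0.9)>0.633$. For $a\ge0.9$ we use the indicator function of $(0,4\eta)$. It has $\Sigma<0.7483$ and $\int\rho g\ge2\sin2\eta\,\sin(a-2\eta)>0.371$. In each case Eq.~(\ref{dual}) gives $\nu>0.101$. No waveform reaches 10 dB.

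To come close to this ceiling, take $\sin a=3/7$ and $\sin b=1/7$, and define
\begin{equation}
h(t)=\begin{cases}\sin t,&-a\le t\le-b,\\ (\sin t-1/7)/2,&-b\le t\le\pi/2,\\ 3/7,&\pi/2\le t\le\pi-a,\end{cases}
\label{trial}
\end{equation}
with $h(t+\pi)=-h(t)$. The three stages have $\gamma=\infty$, $\gamma=\cos t/(\sin t+1/7)$ and $\gamma=0$. The physical drive is the time reverse of this sequence. The end of the line is left open, closed gradually, held shorted and then opened suddenly.

This waveform is a limit of admissible drives. For small $\kappa>0$, define on the same interval
\begin{displaymath}
h_\kappa(t)=(1-\kappa)\,h(\max\{t-\kappa,-a\})-\kappa\sin a\cos x .
\end{displaymath}
The first term is nondecreasing, constant near both ends and at most $(1-\kappa)u$. Thus $\dot h_\kappa\ge\kappa\sin a\sin x$, with equality near the ends. Also $u-h_\kappa\ge\kappa\cos a\sin x$, and $u-h_\kappa$ is Lipschitz and vanishes at the ends. It follows that $\gamma=\dot h_\kappa/(u-h_\kappa)$ lies between two positive constants. As $\kappa\to0$, $\dot h_\kappa\to\dot h$ in mean square, so $\nu$ converges to its value for Eq.~(\ref{trial}).

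Integrating $\dot g\,e^{-i(2k+1)t}$, with $g=u-2h$, gives this value as
\begin{equation}
4\pi^2\nu=\sum_{k\ge0}\frac{|z_k+z_{k+1}|^2}{2k+1},\qquad z_k=\frac{(-1)^k-2e^{2ika}+e^{2ikb}}{k},
\end{equation}
where $z_0=i(\pi-4a+2b)$. The first six terms are less than $1.859$, $1.312$, $0.626$, $0.256$, $0.176$ and $0.096$. Since $|z_k|\le4/k$, each later term is at most $16[k^{-2}-(k+1)^{-2}]$, and these sum to $4/9$. Therefore $\nu<0.121$, which completes the proof of Eq.~(\ref{R1}).

We now allow arbitrary filters and prove Eq.~(\ref{R2}). From here on we choose the unit of time so that $1\le\gamma\le K$. Let $u$ be real with $\|u\|=1$, and put $\Lambda=\|Su\|$, $q=\int\gamma w^2dt$ and $\mu=1+1/K$. We may assume $\Lambda\ge1$. From $\dot u=\dot w+\gamma w$ and $(\gamma-1)(\gamma-K)\le0$ we obtain
\begin{equation}
2q=\int f\,du\le\Lambda,\qquad \frac1K\|\dot h\|_2^2+\|w\|_2^2\le\mu q .
\label{basic}
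\end{equation}

Let $H$ be the Hilbert transform. Since $f=w-h$ and $u=w+h$, we have $\Lambda^2-1=4|\int\dot h\,Hw\,dt|$. The functions $w$ and $Hw$ are orthogonal in $L^2$ and have equal norms, and $\int\dot h\,w\,dt=q$. Bessel's inequality and Eq.~(\ref{basic}) give
\begin{displaymath}
\Big(\int\dot h\,Hw\,dt\Big)^2\le\|\dot h\|_2^2\,\|w\|_2^2-q^2\le\frac{q^2}{4}\big(K^{1/2}-K^{-1/2}\big)^2 .
\end{displaymath}
Hence $\Lambda-\Lambda^{-1}\le K^{1/2}-K^{-1/2}$, that is, $\Lambda\le\sqrt K$. This already proves Eq.~(\ref{R2}) for $K\le64$, because $(\pi/4)\sqrt K-\ln K$ is convex in $\ln K$ and is below $\ln12$ at $K=1$ and $K=64$.

For $K\ge64$ we separate the noise into time scales, using
\begin{equation}
\|g\|^2=\frac1\pi\int_0^\infty D_y(g)\frac{dy}{y},\qquad D_y(g)=\frac1y\int|g(t+y)-g(t)|^2dt .
\label{scales}
\end{equation}
The method is related to the logarithmic interpolation inequalities for N\'eel walls\cite{DKO} and to the duality between step functions and functions of bounded quadratic variation\cite{HHK}. Let $V(g)$ be the supremum of $\sum_j|g(t_{j+1})-g(t_j)|^2$ over increasing sequences of times. Then
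\begin{equation}
D_y(g)\le\min\big\{\,y\|\dot g\|_2^2,\ V(g),\ 4\|g\|_2^2/y\,\big\}.
\label{three}
\end{equation}
The middle bound holds because $D_y$ is the average of such sums over all grids of spacing $y$. The seminorm $\sqrt V$ does not depend on the choice of time variable. Since $T^*$ is an average of translations in $\tau$, we have $V(T^*\chi)\le V(\chi)$ for every drive. Moreover, with $\Omega$ the frequency conjugate to $\tau$, we have $2\Omega^2/(1+\Omega^2)=\int_0^\infty e^{-s}|e^{i\Omega s}-1|^2ds$. This gives
\begin{equation}
2\int\gamma\,(\chi-T^*\chi)^2dt=\int_0^\infty\! ds\,e^{-s}\!\int|\chi(\tau+s)-\chi(\tau)|^2d\tau\le V(\chi).
\label{qV}
\end{equation}

We use these facts to bound $D_y(h)$ for $y\le1$. Given $\psi$ with $\|\psi\|_2=1$, set $\chi(t)=y^{-1/2}\int_{t-y}^t\psi$ and $k=T^*\chi$. Then
\begin{equation}
\sqrt{D_y(h)}=\sup_\psi\int\chi\,dh=\sup_\psi\int k\,du\le\sup_\psi\|k\| .
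\label{Dh}
\end{equation}
Young's inequality gives $\|\chi\|_2^2\le y$. We can also write $\chi=y^{-1/2}\int_0^y\chi_s\,ds$, where $\chi_s$ equals $\psi(s+jy)$ on $[s+jy,s+(j+1)y)$. An increasing sequence of times enters and leaves each step at most once, so $V(\chi_s)\le4\sum_j\psi(s+jy)^2$. The triangle and Cauchy--Schwarz inequalities then give $V(\chi)\le4$, and hence $V(k)\le4$.

The difference $v=\chi-k$ satisfies $\dot k=-\gamma v$, and $\int\gamma v^2\le2$ by Eq.~(\ref{qV}). As in Eq.~(\ref{basic}), $\|\dot k\|_2^2/K+\|v\|_2^2\le2\mu$. Also $\|k\|_2^2\le\|v\|_2^2+\sqrt{8y}+y$. We apply the three bounds of Eq.~(\ref{three}) to $k$ on scales below $4/K$, between $4/K$ and $1$, and above $1$, respectively. With $M=\ln(K/4)$, Eq.~(\ref{Dh}) becomes
\begin{equation}
D_y(h)\le\frac4\pi\big(M+2\mu+\sqrt{8y}+y\big).
\label{mid}
\end{equation}

Finally, we insert $f=u-2h$ in Eq.~(\ref{scales}) for $y<1$, and $f=2w-u$ for $y>1$. Minkowski's inequality gives $\Lambda\le1+2\sqrt{J/\pi}$, where
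\begin{displaymath}
J=\int_0^1D_y(h)\frac{dy}y+\int_1^\infty D_y(w)\frac{dy}y\le2\mu\Lambda+\frac4\pi\big[M(M+2\mu)+4\sqrt2+1\big].
\end{displaymath}
Here we used Eq.~(\ref{mid}) between $4/K$ and $1$, and Eqs.~(\ref{three}) and (\ref{basic}) elsewhere. Completing the square in $\lambda=\pi\Lambda/4$, and using $\mu\le65/64$ and $M+\mu>3.77$, we find
\begin{displaymath}
(\lambda-\pi/4-\mu)^2\le(M+\mu)^2+8.26\le(M+\mu+1)^2 .
\end{displaymath}
Thus $\lambda\le M+2\mu+1+\pi/4<\ln K+2.44<\ln(12K)$, which proves Eq.~(\ref{R2}).

To show that the logarithm is reached, we need a lower bound on the gain. For a complex function $\chi$, let $N(\chi)=\int(|\dot\chi|^2/\gamma+\gamma|\chi|^2)\,dt$ and take $u=H\chi$. Integrating by parts,
\begin{displaymath}
\|\chi\|^4=\Big|\int\bar\chi\,du\Big|^2=\Big|\int(\gamma\bar\chi-\dot{\bar\chi})\,w\,dt\Big|^2\le N(\chi)\int\gamma|w|^2dt .
\end{displaymath}
The last step is the Cauchy--Schwarz inequality, in which the cross term is a total derivative. We also have $2\int\gamma|w|^2dt={\rm Re}\int\bar f\,du\le\|f\|\,\|u\|$ and $\|u\|=\|\chi\|$. Therefore
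\begin{equation}
\frac{\|Su\|}{\|u\|}\ge\frac{2\|\chi\|^2}{N(\chi)} .
\label{var}
\end{equation}
Complex functions do not change the norm of the real operator $S$.

Consider a drive of period $t_d=2\pi/\omega_d$, and mark windows of length $\delta<t_d$ centered at the times $jt_d$. Let $A$ be the integral of $\gamma$ over one window and $B$ its integral over the rest of the period. Choose an interval $I\subset(0,\omega_d/2)$ and put $c_j=\int_Ie^{-ij\omega t_d}d\omega$. Let $\chi=c_j$ between windows $j$ and $j+1$. Inside window $j$, with $\tau$ running from $-A/2$ to $A/2$, let
\begin{displaymath}
\chi=\frac{c_j+c_{j-1}}2\,\frac{\cosh\tau}{\cosh(A/2)}+\frac{c_j-c_{j-1}}2\,\frac{\sinh\tau}{\sinh(A/2)} .
\end{displaymath}
This window contributes $\frac12|c_j+c_{j-1}|^2\tanh(A/2)+\frac12|c_j-c_{j-1}|^2\coth(A/2)$ to $N$. Hence $N(\chi)\le[2\coth(A/2)+B]\sum_j|c_j|^2$.

The quantity $\|\chi\|^2$ is the Dirichlet integral of the harmonic extension of $\chi$ to the upper half plane, which we bound by the length--area method\cite{Ahlfors}. The map $\zeta=\tan[\pi(z-jt_d)/2t_d]$ takes the half strip $|{\rm Re}\,z-jt_d|<t_d/2$ to the upper half of the unit disk. It takes window $j$ to $[-\zeta_0,\zeta_0]$, with $\zeta_0=\tan(\pi\delta/4t_d)$. The half disk contains the image, under $\zeta=\zeta_0\cosh(\xi_1+i\xi_2)$, of the rectangle $0<\xi_1<{\rm arcosh}(1/\zeta_0)$, $0<\xi_2<\pi$. The extension equals $c_j$ at $\xi_2=0$ and $c_{j-1}$ at $\xi_2=\pi$. Its Dirichlet integral over the rectangle is therefore at least $|c_j-c_{j-1}|^2\,{\rm arcosh}(1/\zeta_0)/\pi$. Summing over $j$ with Parseval's identity and using Eq.~(\ref{var}), we obtain
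\begin{equation}
\frac{\|Su\|}{\|u\|}\ge G\,\inf_{\omega\in I}\sin^2\frac{\pi\omega}{\omega_d},\qquad G=\frac4\pi\,\frac{{\rm arcosh}\cot(\pi\delta/4t_d)}{\coth(A/2)+B/2}.
\label{gain}
\end{equation}

This gain corresponds to broadband two-mode squeezing. The function $u$ contains only frequencies in $I+\omega_d\mathbb Z$. So does $Su$, because $S$ commutes with translation by $t_d$. The positive and negative frequency parts of $Su$ define two modes on the disjoint combs $I+n\omega_d$ and $(n+1)\omega_d-I$, with $n\ge0$. These modes have $E_N\ge2\ln(\|Su\|/\|u\|)$\cite{Neg}. Shrinking $I$ toward $\omega_d/2$ gives $e^r\ge G$ and a lower bound on $E_N$ that approaches $2\ln G$.

For large $K$, take $t_d=1/\ln K$ and the pulse train
\begin{equation}
\gamma_*(t)=\max\big\{2,\ \tfrac12Ke^{-Kd(t)}\big\},
\label{pulse}
\end{equation}
where $d(t)$ is the distance from $t$ to the union of the intervals $|t-jt_d|\le(\ln K)/K$. With $\delta=4(\ln K)/K$ we have $A\ge\ln K$ and $B\le2/\ln K$. Equation~(\ref{gain}) gives $G\ge(4/\pi)(\ln K-2\ln\ln K)-O(1)$. Together with Eq.~(\ref{R2}), this proves Eq.~(\ref{R3}) and the formula for the largest entanglement. In this regime $h$ samples the incoming flux at each pulse and nearly holds it until the next one.

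Equation~(\ref{gain}) is also useful at moderate $K$. Take rectangular pulses, with $\gamma=K$ in the windows and $\gamma=1$ between them. The choices $(K,t_d,\delta)=(10,1,0.25)$, $(30,0.8,0.1)$ and $(100,0.6,0.035)$ give $G>1.88$, $2.63$ and $3.57$. They guarantee more than 5.4, 8.4 and 11 dB of squeezing. The last value is beyond the reach of the sideband measurement at any $K$. For the smallest inductance of Ref.\cite{Wilson}, 0.23 nH, on a 50 $\Omega$ line, it corresponds to 16 ps pulses repeated at 3.6 GHz.

Short pulses involve high frequencies, so we must check that the logarithmic law does not come from neglecting the capacitance. Suppose that $0<\theta K\le1/4$, or equivalently $4Z_0^2C_J\le\min L_J$. This is the condition that the circuit does not ring at any fixed flux in the range of the drive. Let $S_\theta$ be the scattering map of Eq.~(\ref{BC}). Two solutions satisfy $\int(w_1\,du_2-w_2\,du_1)=2\int w_1\,dw_2$, so $S_\theta$ again preserves $\int u_1\,du_2$. Its inverse is obtained from the time-reversed equation $\theta\ddot w-\dot w+\gamma w=-\dot f$. The squeezing is therefore still given by the norm of the scattering map.

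We factor Eq.~(\ref{BC}) using the Riccati equation $\theta\dot\alpha=\gamma-\alpha+\theta\alpha^2$. Its right side is nonnegative at $\alpha=1$ and nonpositive at $\alpha=2K$. Starting at earlier and earlier times and passing to a subsequence gives a solution with $1\le\alpha\le2K$ for all $t$. With $z=\dot w+\alpha w$, Eq.~(\ref{BC}) becomes $\theta\dot z+(1-\theta\alpha)z=\dot u$. Both first-order equations are stable, since $\theta\alpha\le1/2$. They imply $(\partial_t+\alpha)(w+\theta z)=\dot u+2\theta\alpha z$. If $S^{(\alpha)}$ denotes the map (\ref{Sol}) with rate $\alpha$, we find
\begin{equation}
S_\theta u=S^{(\alpha)}u-2\theta z+2m,\qquad \dot m+\alpha m=2\theta\alpha z .
\end{equation}

Both corrections are of lower order. Let $\|u\|=1$ and write $z=(1+\theta\partial_t)^{-1}(\dot u+\theta\alpha z)$. Since $|\omega|/(1+\theta^2\omega^2)\le1/(2\theta)$, we have $\|z\|_2\le(2\theta)^{-1/2}+\|z\|_2/2$, so that $\theta\|z\|_2^2\le2$. The same representation gives $\|\theta z\|\le1+\sqrt{\theta/8}\,\|z\|_2\le3/2$. Next,
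\begin{displaymath}
\int(\dot m^2/\alpha+\alpha m^2)\,dt=4\theta^2\int\alpha z^2dt\le4 .
\end{displaymath}
The inequality $(x-x')^2\le2\big|x|x|-x'|x'|\big|$ then gives $V(m)\le4\int|m\dot m|\,dt\le8$. Applying Eq.~(\ref{three}) with breaks at $1/K$ and $2$, we obtain $\pi\|m\|^2\le8(1+\ln2K)$. Thus
\begin{equation}
\|S_\theta u-S^{(\alpha)}u\|\le\Big(3+\sqrt{32(1+\ln2K)/\pi}\Big)\|u\| .
\label{cap}
\end{equation}

Equation~(\ref{R2}) bounds the norm of $S^{(\alpha)}$ by $(4/\pi)\ln(24K)$. For the converse, choose $\alpha=\gamma_*$ from Eq.~(\ref{pulse}) and drive the SQUID with $\gamma=\alpha+\theta\dot\alpha-\theta\alpha^2$. Here $|\theta\dot\alpha|\le\alpha/4$ and $\theta\alpha\le1/8$, so $5/4\le\gamma\le5K/8$. This drive is admissible and periodic, and Eq.~(\ref{cap}) applies to the combs constructed above. Hence $e^{r_{\max}}=(4/\pi)\ln K+O(\sqrt{\ln K})$, uniformly for $\theta K\le1/4$, and the formula for the largest entanglement is unchanged.

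These are statements about the lossless linear model, and they do not include the nonlinearity of the junctions. A thermal input only increases the variances, so the upper limits on squeezing hold at any temperature. The values quoted in decibels neglect the capacitance. The waveform that exceeds 9 dB needs fast edges and a large $K$, which we have not quantified. We have also not found $\nu_*$ exactly, or closed the gap between Eqs.~(\ref{R2}) and (\ref{gain}) at moderate $K$.

In conclusion, we have bounded from both sides the squeezing that a single SQUID mirror can produce from the vacuum. On two sidebands near half the drive frequency, a shaped drive gives more than 9 dB and no drive of that period gives 10 dB. Between frequency combs the entanglement is unbounded, and the best squeezing factor grows as $(4/\pi)\ln K$. Drive harmonics, which degraded the entanglement in experiment, are what allow these limits to be approached when their amplitudes and phases are chosen correctly.

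\begin{thebibliography}{99}
\bibitem{Sums} A step function with jumps $J_i$ at $x_i$ has $\Sigma=\sum_{i,j}J_iJ_jF(x_i-x_j)$, where $F(x)=\sum_{n=1,3,\dots}n^{-3}\cos nx$. Integrating $F''=\frac12\ln\tan(x/2)$ gives $F(x)=\frac78\zeta(3)+\frac{x^2}{4}(\ln\frac x2-\frac32)+\frac{x^4}{288}+\frac{7x^6}{86400}+\frac{31x^8}{10160640}+\dots$ for $0<x<\pi$. With $F_j=F(j\eta)$, we have $F_0=1.051800$, $F_2=0.931294$, $F_4=0.677677$, $F_6=0.354613$ and $F_8=0$, each to within $10^{-6}$. Then $\Sigma(\rho_c)=2(F_0-F_4)-2c(F_4+F_6-F_2)+2c^2(F_0-F_2)$. The indicator function of $(0,4\eta)$ has $\Sigma=2(F_0-F_4)$.
\end{thebibliography}

\end{document}
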